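\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Var}{Var}
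\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[K-polystability of K\"ahler--Ricci shrinkers]
{A Short Proof of the K-polystability of K\"ahler--Ricci Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cifarelli--Esparza proved that the polarized Fano fibration of a
K\"ahler--Ricci shrinker with decaying Ricci curvature is K-polystable, and
Esparza--Zhang removed the decay assumption. We give a short proof that applies
to every shrinker. It works with an explicit envelope of pluri-anticanonical
sections and uses no Monge--Amp\`ere equation or energy functional. The main
analytic inputs are H\"ormander's estimate and the leading term of the Bergman
kernel.
\end{abstract}
\maketitle

\section{Introduction}

A \textbf{K\"ahler--Ricci shrinker} $(X,\omega,\xi)$ consists of a complete
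connected K\"ahler manifold $(X,\omega)$ and a real holomorphic Killing field
$\xi=J\nabla f$ whose potential solves
\begin{equation}\label{eq:shrinker}
  \Ric_\omega+i\partial\bp f=\omega .
\end{equation}
Sun--Zhang \cite{SZ} showed that such an $X$ is quasiprojective and carries the
structure of a \emph{polarized Fano fibration} $(\pi\colon X\to Y,\xi)$; for
asymptotically conical shrinkers this goes back to \cite{CDS}. They conjectured
that a polarized Fano fibration admits a shrinker exactly when it is
K-polystable \cite[Conjecture~1.2]{SZ}. Our purpose is to give a simple proof of
the necessity.

\begin{thm}\label{thm:main}
The polarized Fano fibration of any K\"ahler--Ricci shrinker is K-polystable.
In particular, this holds when the Ricci curvature tends to zero at infinity.
\end{thm}

Only the proof is new. The compact case is due to Berman \cite{Ber} and
Berman--Witt Nystr\"om \cite{BWN}, and the case of decaying Ricci curvature is
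the main theorem of Cifarelli--Esparza \cite{CE}. The proof in \cite{CE} builds
a geodesic ray from the noncompact pluripotential theory of \cite{Esp}, and
identifies the Futaki invariant with a slope at infinity by means of a Gr\"obner
degeneration and inversion of adjunction. When the invariant vanishes, it uses
the equality case of Berndtsson's convexity theorem, a limit of embeddings of
$X$, a Hilbert scheme and an equivariant Oka principle. Esparza--Zhang
\cite{EZ} obtained Theorem~\ref{thm:main} in general. They prove a priori
estimates comparing the shrinker with an ambient metric, extend the
pluripotential theory, and then follow \cite{CE}.

None of those steps is needed here, because we extract the Futaki invariant and
the vector field at the \emph{initial point} of the ray, where the metric is
smooth. A test configuration assigns an integer $\lambda(s)$ to each section $s$
of $-mK_X$. Let $\mu$ be the probability measure proportional to
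$e^{-f}\omega^n$, and put
\[
  \psi_t=\sup_s\frac{\log|s|^2+t\lambda(s)}{m},\qquad
  u=\frac{d\psi_t}{dt}\Big|_{t=0^+},
\]
where $s$ runs over the weight vectors of $\xi$ with $\sup|s|=1$. H\"ormander's
estimate gives $\int e^{-\psi_t}d\mu\ge1$, so $\int u\,d\mu\le0$. The Bergman
kernel gives $\Fut\ge-c\int u\,d\mu$ with $c>0$. This is semistability. If
$\Fut=0$, the next term of the expansion at $t=0$ shows that $u$ is a first
eigenfunction of the weighted Laplacian, and so defines a holomorphic vector
field. A maximum principle then shows that the whole ray is the flow of this
field, and the eigenspaces of the field trivialize the test configuration.

Several ingredients are borrowed. The use of $-\log\int e^{-\psi_t}d\mu$ is
Berman's \cite{Ber}, and Lemma~\ref{lem:subharmonic} is a case of Berndtsson's
theorem \cite{Bo}, which we reprove. Filtrations and their rays come from
\cite{WN,PS,RWN}. On compact manifolds, much sharper versions of
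Proposition~\ref{prop:slope} are known \cite{His,Fin}; see also \cite{BWN} for
weighted Bergman measures and \cite{RTZ} for a quantized approach to
semistability. The link between first eigenfunctions and holomorphic fields is
Futaki's \cite{Fut}. Comparing an envelope with its holomorphic translates is a
device of Bedford--Taylor \cite{BT}. We have not seen elsewhere the treatment of
the equality case in Steps~1--3 of Theorem~\ref{thm:poly}.

Section~\ref{sec:background} fixes the definitions and states the results that
we quote. We use no result of \cite{CE,Esp,EZ}, and from \cite{SZ} only what is
needed to formulate Theorem~\ref{thm:main}. Section~\ref{sec:tc} translates
test configurations into filtrations. Section~\ref{sec:sub} proves the maximum
principle, Section~\ref{sec:futaki} bounds the initial slope of the ray, and
Section~\ref{sec:main} completes the proof.

\section{Background}\label{sec:background}

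\subsection{Polarized Fano fibrations and K-stability}

We follow \cite{SZ}, with the sign conventions of \cite{CE}. A function or
pluri-anticanonical section $s$ has \textbf{weight} $a$ for $\xi$ if
$\cL_\xi s=ias$.

\begin{defn}
A \textbf{polarized Fano fibration} $(\pi\colon X\to Y,\xi)$ is a
torus-equivariant projective morphism of normal varieties, together with an
element $\xi$ of the Lie algebra of the compact torus, such that
$\pi_*\cO_X=\cO_Y$, $X$ is klt, $-K_X$ is $\pi$-ample, $Y$ is affine, and $\xi$
is a \textbf{Reeb field}. The last condition means that $\cO(Y)$ is generated by
finitely many functions $y_l$ of weights $a_l>0$. Their common zero is the
\textbf{vertex} of $Y$.
\end{defn}

Let $n=\dim X$, and decompose the space of algebraic sections
$R_m=H^0(X,-mK_X)$ into weight spaces $R_{m,\alpha}$ of the torus. For every
Reeb field $\zeta$ the \textbf{weighted volume}
\[
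  \W_X(\zeta)=\lim_{m\to\infty}m^{-n}\sum_\alpha
  e^{-\langle\alpha,\zeta\rangle/m}\dim R_{m,\alpha}
\]
exists and is finite \cite[\S5]{SZ}. Such limits are taken over sufficiently
divisible $m$.

\begin{defn}
A \textbf{special test configuration} consists of varieties $\cX$, $\cY$, flat
over the line $\C$ with coordinate $\tau$, a projective morphism
$\Pi\colon\cX\to\cY$ over $\C$, and equivariant commuting actions of the torus
and of $\C^*$. The torus fixes $\tau$, and $\tau$ has weight $1$ for the
generator $\eta$ of $\C^*$. We require that $\cX$ be $\mathbb Q$-Gorenstein, that
$\Pi$ be equivariantly identified with $X\times\C^*\to Y\times\C^*$ over $\C^*$
(with $\C^*$ acting on the second factor), and that the scheme-theoretic central
fiber $(X_0\to Y_0,\xi)$ be a polarized Fano fibration.
\end{defn}

The \textbf{Futaki invariant} is
$\Fut_\xi(\eta)=-\frac{d}{d\eps}\big|_{0}\W_{X_0}(\xi+\eps\eta)$. It can be
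computed term by term \cite[Lemma~5.7]{SZ}:
\begin{equation}\label{eq:futdef}
  \Fut_\xi(\eta)=\lim_{m\to\infty}m^{-n}\sum_\alpha
  \frac{\langle\alpha,\eta\rangle}{m}\,e^{-\langle\alpha,\xi\rangle/m}
  \dim H^0(X_0,-mK_{X_0})_\alpha .
\end{equation}
The fibration is \textbf{K-semistable} if this number is always nonnegative. It
is \textbf{K-polystable} if, in addition, the number vanishes only for
\textbf{products}: configurations equivariantly isomorphic to $X\times\C$ with
$\eta=\eta_0+\tau\partial_\tau$, where $\eta_0$ is a holomorphic field on $X$
commuting with the torus.

From now on $(X,\omega,\xi)$ is a shrinker and $T$ is the compact torus
generated by $\xi$. Larger tori are treated in Remark~\ref{rmk:torus}. A weight
$\alpha$ of $T$ is determined by $a=\langle\alpha,\xi\rangle$, so we write
$R_{m,a}$.

\subsection{Volume forms and weight sections}

We quote two standard facts about shrinkers. The scalar curvature is
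nonnegative \cite{Chen}. The potential $f$ grows quadratically in the distance,
and the volume of balls grows at most polynomially \cite{CZ}. Hence $f$ is
proper and $e^{-\theta f}\omega^n$ has finite mass for all $\theta>0$. By
completeness there are compactly supported cutoffs $\chi_k\nearrow1$ with
$\sup|d\chi_k|\to0$.

Let $\mu$ be the probability measure proportional to $e^{-f}\omega^n$. We write
$\|\cdot\|$ for the $L^2(\mu)$ norm and $\|\cdot\|_1$ for the total variation of
a measure. A volume form, locally $e^{-\phi}dV$ with $dV$ Euclidean, is a
hermitian metric on $-K_X$ with curvature $i\partial\bp\phi$. Equation
\eqref{eq:shrinker} says that $\mu$ has curvature $\omega$, and $|s|$ will always
denote the pointwise norm defined by $\mu$. A section $s$ of $-mK_X$ with $m>0$
defines the singular volume form
\[
  \mu_s=|s|^{-2/m}\mu .
\]
If locally $s=G\,(\partial_1\wedge\dots\wedge\partial_n)^m$, then
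$\mu_s=|G|^{-2/m}dV$. Thus $\sigma^*\mu_s=\mu_{\sigma^*s}$ for every
biholomorphism $\sigma$.

For a $(1,0)$-field $Z$ let $\dv Z=\partial_jZ^j-Z^j\phi_j$ be its divergence
with respect to $\mu=e^{-\phi}dV$. For a function $h$ let
$V_h=g^{j\bar k}h_{\bar k}\partial_j$. Since $V_f$ is holomorphic, the real
function $\dv V_f+f$ is holomorphic, hence constant. We normalize $f$ so that
$\dv V_f=-f$. The trace of \eqref{eq:shrinker} then gives
$|\partial f|^2=f+n-\tr_\omega\Ric_\omega$. Therefore
\[
  F:=f+n+1\quad\text{satisfies}\quad F\ge1,\quad |\partial f|^2\le F .
\]
Let $\gamma_r$ be the flow of $\nabla f=-J\xi$, which is part of the
complexified action of $T$. Then
\begin{equation}\label{eq:flowmu}
  \gamma_r^*\mu=\exp\Big(-2\int_0^rf\circ\gamma_q\,dq\Big)\mu,
  \qquad F\le F\circ\gamma_r\le e^{2r}F\quad\text{for }r\ge0 .
\end{equation}

A \textbf{weight section} is a nonzero $s\in R_{m,a}$ with $m>0$. Its
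\textbf{level} is $\ell=a/m+n+1$. From $\gamma_r^*s=e^{ra}s$ we get
\begin{equation}\label{eq:flows}
  \gamma_r^*\mu_s=e^{-2ra/m}\mu_s,\qquad
  |s|^2\circ\gamma_r=|s|^2\exp\Big(2m\int_0^r(\ell-F\circ\gamma_q)\,dq\Big).
\end{equation}

\begin{lem}\label{lem:sections}
\leavevmode
\begin{enumerate}
\item For $m\ge0$, the space $R_{m,a}$ is finite-dimensional and contains every
holomorphic section of $-mK_X$ of weight $a$. In particular, $T$-invariant
holomorphic functions are constant.
\item If $s$ is a weight section and $\Lambda>\ell$, then
$\sup_X|s|=\sup_{\{F\le\Lambda\}}|s|$. In particular, $|s|$ is bounded and
$\ell\ge1$.
\item Every weight section satisfies $\|Fs\|\le(n+2)\ell\,\|s\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose finitely many weight vectors $s_j$ generating the $\cO(Y)$-module
$R_m$. By GAGA for the proper map $\pi$ and Cartan's Theorem~B, any holomorphic
section is $\sum h_j(y)s_j$ with $h_j$ entire functions of the $y_l$. Since
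$a_l>0$, projecting to weight $a$ leaves only a fixed finite set of monomials.

(2) Suppose $s(x)\ne0$ and $F(x)>\Lambda$. The backward orbit of $x$ stays in
the compact set $\{F\le F(x)\}$. By \eqref{eq:flows}, $|s|$ grows exponentially
along it as long as $F>\Lambda$. So the orbit reaches $\{F=\Lambda\}$, at a point
where $|s|$ is larger than at $x$.

(3) By \eqref{eq:flows} we have $V_f|s|^2=m(\ell-F)|s|^2$, so
\[
\begin{aligned}
  \dv(F|s|^2V_f)&=\big(|\partial f|^2+m(\ell-F)F-fF\big)|s|^2\\
  &\le\big((n+2+m\ell)F-(m+1)F^2\big)|s|^2 .
\end{aligned}
\]
The field and its divergence are integrable, so the cutoffs $\chi_k$ show that
the left side has integral zero. Hence
$\|Fs\|^2\le(n+2)\ell\int F|s|^2d\mu$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Results from $L^2$ theory}

We quote the following two classical theorems.

\begin{thm}[{H\"ormander--Demailly \cite[Th\'eor\`eme~4.1]{Dem}}]\label{thm:H}
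Let $\nu$ be a smooth volume form whose curvature $\omega_\nu$ is a complete
K\"ahler metric. For every $\bp$-closed $(0,1)$-form $\beta$ in $L^2$ there is a
function $v$ with $\bp v=\beta$ and
$\int|v|^2d\nu\le\int|\beta|^2_{\omega_\nu}d\nu$.
\end{thm}

\begin{thm}[{Tian \cite{Tian}, Ma--Marinescu \cite[Theorem~6.1.1]{MM}}]
\label{thm:B}
Let $L$ be a hermitian line bundle whose curvature $\omega$ is a complete
K\"ahler metric, and let $f$ be a smooth function with
$\Ric_\omega+i\partial\bp f\ge-C\omega$. If $(s_i)$ is an orthonormal basis of
the holomorphic sections of $mL$ in $L^2(e^{-f}\omega^n/n!)$, then
$m^{-n}e^{-f}\sum|s_i|^2\to(2\pi)^{-n}$ locally uniformly as $m\to\infty$.
\end{thm}

\begin{lem}\label{lem:poincare}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be a $T$-invariant probability measure on $X$ as in
Theorem~\ref{thm:H}. If $h$ is $T$-invariant and $h$, $\bp h$ are in $L^2(\nu)$,
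then
\[
  \Var_\nu(h):=\inf_{z\in\C}\int|h-z|^2d\nu\le\int|\bp h|^2_{\omega_\nu}d\nu .
\]
\item Let $u$ be real and $T$-invariant, with $\int u\,d\mu=0$ and
$\|\bp u\|\le\|u\|<\infty$. Then $u$ is smooth, $\dv V_u=-u$, and $V_u$ is
holomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Solve $\bp v=\bp h$ by Theorem~\ref{thm:H} and average $v$ over $T$. Then
$h-v$ is invariant and holomorphic, hence constant.

(2) The form $\|\bp h\|^2-\Var_\mu(h)$ is nonnegative on invariant functions and
vanishes at $u$. Hence $\langle\bp u,\bp h\rangle=\langle u,h\rangle$ for
invariant test functions $h$, and by averaging for all test functions. So
$-\dv V_u=\bp^*\bp u=u$, and $u$ is smooth by ellipticity. In view of
\eqref{eq:shrinker}, the Bochner--Kodaira identity for compactly supported
$(0,1)$-forms reads
\[
  \|\nabla^{0,1}\beta\|^2=\|\bp\beta\|^2+\|\bp^*\beta\|^2-\|\beta\|^2 .
\]
For $\beta=\chi_k\bp u$ the right side tends to $\|u\|^2-\|\bp u\|^2=0$. Thus
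$\nabla^{0,1}\bp u=0$, which says that $V_u$ is holomorphic.
\end{proof}

\section{Test configurations}\label{sec:tc}

Fix a special test configuration and an integer $p>0$ such that $pK_\cX$ is
Cartier. Henceforth all degrees $m$ are multiples of $p$. Put
\[
  R=\bigoplus_mR_m,\qquad \cR=\bigoplus_m\cR_m,\qquad
  \cR_m=H^0(\cX,-mK_{\cX/\C}).
\]
Both $\cX$ and $\cY$ are normal, being flat over $\C$ with normal fibers. A
nonzero $s\in R_m$ pulls back to $X\times\C^*$, and so gives a rational section
of $-mK_{\cX/\C}$. Let $\lambda(s)\in\mathbb Z$ be its order of vanishing along
$X_0$, and let $\cF^kR_m=\{s:\lambda(s)\ge k\}\cup\{0\}$. This filtration is
$T$-invariant. Decomposing under $\C^*$ and using normality, we find
\begin{equation}\label{eq:rees}
  \cR=\bigoplus_{k\in\mathbb Z}\tau^{-k}\cF^kR\subset R[\tau,\tau^{-1}],
  \qquad \cR/\tau\cR=\bigoplus_{k\in\mathbb Z}\cF^kR/\cF^{k+1}R,
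\end{equation}
where $\eta$ has weight $-k$ on the $k$-th summand.

For each $m>0$, choose an $L^2(\mu)$-orthonormal basis of every $R_{m,a}$ in such
a way that each $\cF^kR_{m,a}$ is spanned by a subset of it. Together these form
a basis $(s_i)$ of $R_m$. We write $a_i$, $\ell_i$, $\lambda_i$ for the weight,
level and order of $s_i$.

\begin{prop}\label{prop:tc}
The algebra $\cR$ is finitely generated and $\cX=\Proj\cR$. There is a constant
$A$ with $|\lambda(s)|\le Am\ell$ for all weight sections, and
\begin{equation}\label{eq:fut}
  \Fut_\xi(\eta)=-\lim_{m\to\infty}m^{-n}\sum_i\frac{\lambda_i}{m}e^{-a_i/m}.
\end{equation}
\end{prop}

\begin{proof}
First, $\cY$ is affine. As in \cite{CE}, we use Sumihiro's theorem \cite{Sum}
that a normal variety with a torus action is covered by invariant affine open
sets. Let $U$ be such a set, invariant under $T$ and $\C^*$, containing the
vertex of $Y_0$. As $r\to-\infty$, the flow $\gamma_r$ contracts each fiber of
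$\cY\to\C$ to its vertex. So $U$ contains every fiber whose vertex it contains,
and in particular $Y_0\subset U$. A nonzero weight vector in $\cO(U)$, divided by
the largest possible power of $\tau$, has nonzero restriction to $Y_0$. Hence all
$\xi$-weights of $\cO(U)$ are nonnegative, and
$\lim_{r\to-\infty}\gamma_r(y)\in U$ for every $y\in U$. Since $U$ meets every
fiber, it contains every vertex, so $U=\cY$.

The flat map $\tau$ is smooth at the smooth points of $X_0$. Thus
$-mK_{\cX/\C}$ restricts to $-mK_{X_0}$ there, and on all of $X_0$ by normality.
It follows that $-K_{\cX/\C}$ is ample on the fibers of $\Pi$, hence
$\Pi$-ample. As $\cY$ is affine, $\cR$ is finitely generated, $\cX=\Proj\cR$, and
Serre vanishing gives $\cR_m/\tau\cR_m=H^0(X_0,-mK_{X_0})$ for large $m$. Now
\eqref{eq:fut} follows from \eqref{eq:futdef} and \eqref{eq:rees}.

Finally, $\cR/\tau\cR$ is generated by finitely many nonconstant elements that
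are homogeneous for the gradings $(m,a,k)$. Each has $a+(n+1)m>0$, by
Lemma~\ref{lem:sections}(2) if $m>0$ and by the Reeb condition if $m=0$. Choose
$A$ so that $|k|\le A(a+(n+1)m)$ for the generators. The inequality passes to
their products.
\end{proof}

\begin{defn}
An \textbf{admissible section} is a finite sum
$\bs(\tau)=\sum_ih_i(\tau)\tau^{-\lambda_i}s_i$, where the $h_i$ are entire and
the $s_i$ lie in a single $R_{m,a}$ with $m>0$. We denote by $\cS_0$ the family
of admissible sections $\tau^{-\lambda(s)}s$, where $s$ runs over the weight
sections with $\sup_X|s|=1$.
\end{defn}

Fix holomorphic coordinates $(z,\tau)$ on $\cX$ near a smooth point of $X_0$,
defined on a neighborhood of $\overline B\times\{|\tau|\le\delta\}$, where $B$ is
a ball and $\delta<1$. We call this \emph{the chart}. For $\tau\neq0$ it
identifies $B\times\{\tau\}$ with an open subset of $X$. An admissible section is
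holomorphic on all of $\cX$, so in the chart
\begin{equation}\label{eq:chart}
  \mu_{\bs(\tau)}=|G(z,\tau)|^{-2/m}dV_z,\qquad
  \text{with $G$ holomorphic across }\tau=0 .
\end{equation}

\section{Subgeodesics}\label{sec:sub}

For a nonempty family $\cS$ of admissible sections and $\tau\in\C^*$, set
\[
  \nu^\cS_\tau=\inf_{\bs\in\cS}\mu_{\bs(\tau)},\qquad
  L_\cS(\tau)=-\log\nu^\cS_\tau(X),
\]
where the infimum of the densities is taken pointwise.

\begin{lem}\label{lem:subharmonic}
If $\cS$ is finite, then $L_\cS$ is subharmonic on $\C^*$ (or identically
$-\infty$), and it is bounded above near $0$.
\end{lem}

\begin{proof}
The upper bound follows by integrating \eqref{eq:chart} over $B$. For
subharmonicity, let $\eps>0$, let $k$ be a common multiple of the degrees $m$ of
the members of $\cS$, and put
\[
  \Psi=\frac1k\log\Big(\eps^k+\sum_{\bs\in\cS}|\bs(\tau)|^{2k/m}\Big).
\]
This function is smooth and $T$-invariant. By Lemma~\ref{lem:sections}, it and
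its $\tau$-derivatives are bounded on $X$, locally uniformly in $\tau$. The
convexity of $\log\sum e^{x_j}$ gives
$\omega+i\partial\bp\Psi\ge\eps^ke^{-k\Psi}\omega$ on $X\times\C^*$. So for fixed
$\tau$ the probability measure $\nu$ proportional to $e^{-\Psi}\mu$ has complete
curvature $\omega_\nu$, and semipositivity on $X\times\C^*$ means that
$\partial_\tau\partial_{\bar\tau}\Psi\ge|\bp(\partial_\tau\Psi)|^2_{\omega_\nu}$.
By Lemma~\ref{lem:poincare}(1),
\[
  \partial_\tau\partial_{\bar\tau}\Big(-\log\int e^{-\Psi}d\mu\Big)
  =\int\partial_\tau\partial_{\bar\tau}\Psi\,d\nu-\Var_\nu(\partial_\tau\Psi)
  \ge0 .
\]
As $k\to\infty$, these functions of $\tau$ converge uniformly to
$-\log\int\min(\mu/\eps,\nu^\cS_\tau)$. As $\eps\searrow0$, the latter decrease
to $L_\cS$.
\end{proof}

\begin{prop}[Maximum principle]\label{prop:max}
If $\cS\supset\cS_0$, then
\[
  \nu^\cS_\tau(X)\ge\inf_{|\tau'|=r}\nu^\cS_{\tau'}(X)
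  \qquad\text{for }0<|\tau|\le r .
\]
Moreover, $L_{\cS_0}$ is a convex function of $\log|\tau|$.
\end{prop}

\begin{proof}
We first find finitely many weight sections $s$ for which $\min\mu_s$ has finite
mass. Take weight sections $e_j$ of one degree with no common zero. The function
$\theta=\max_l|y_l|^{1/a_l}$ is proper on $X$ and satisfies
$\theta\circ\gamma_r=e^r\theta$. The form $\min_j\mu_{e_j}$ has finite mass on
$\{\theta\le1\}$, which is all of $X$ if $Y$ is a point. Choose $N$ so that every
$y_l^Ne_j$ has positive weight, and let $\nu=\min_{j,l}\mu_{y_l^Ne_j}$. This form
is locally bounded on $\{\theta>0\}$, and $\gamma_1^*\nu\le\kappa\nu$ for some
$\kappa<1$ by \eqref{eq:flows}. Hence
$\nu\{\theta\ge1\}\le\sum_{k\ge0}\kappa^k\,\nu\{1\le\theta\le e\}<\infty$.

Thus some finite $\cS_1\subset\cS_0$ has $\nu^{\cS_1}_\tau(X)<\infty$ for all
$\tau$. By Lindel\"of's theorem, a supremum of continuous functions on
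$X\times\C^*$ equals the supremum of a countable subfamily. So there are finite
families $\cS_1\subset\cS_2\subset\dots\subset\cS$ with
$\nu^{\cS_k}_\tau\searrow\nu^\cS_\tau$, and $L_{\cS_k}\nearrow L_\cS$ by
dominated convergence. By Lemma~\ref{lem:subharmonic}, each $L_{\cS_k}$ extends
subharmonically across $0$, so
$L_{\cS_k}(\tau)\le\sup_{|\tau'|=r}L_\cS(\tau')$. If $\cS=\cS_0$, each
$L_{\cS_k}$ is also radial, hence convex in $\log|\tau|$. Now let $k\to\infty$.
\end{proof}

Write $\tau=e^{-w}$ and $t=2\Re w$. The \textbf{ray} of the test configuration is
\begin{equation}\label{eq:ray}
  \nu_t:=\nu_\tau^{\cS_0}=e^{-\psi_t}\mu,\qquad
  \psi_t=\sup_{s}\frac{\log|s|^2+t\lambda(s)}{m},
\end{equation}
where $s$ runs over the weight sections with $\sup|s|=1$. The function $\psi_t$
is $T$-invariant, lower semicontinuous and convex in $t$, and $\psi_0\le0$.
Proposition~\ref{prop:max} with $r=1$ gives
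\begin{equation}\label{eq:ding}
  \nu_t(X)\ge\nu_0(X)\ge1\qquad\text{for }t\ge0 .
\end{equation}

\section{The Futaki invariant}\label{sec:futaki}

By Lemma~\ref{lem:sections}, the spaces $R_{m,a}$ are the weight spaces of the
unitary action of $T$ on the $L^2$ holomorphic sections of $-mK_X$. So $(s_i)$ is
an orthonormal basis of this Hilbert space. By Theorem~\ref{thm:B} there is a
constant $c>0$ such that $B_m=\sum|s_i|^2$ satisfies
\begin{equation}\label{eq:bergman}
  m^{-n}B_m\to c\,e^f\quad\text{locally uniformly.}
\end{equation}
Since $\W_X(\xi/2)$ is finite, we also have, for large $m$,
\begin{equation}\label{eq:tail}
  m^{-n}\sum_ie^{-\ell_i/2}\le C .
\end{equation}

\begin{prop}\label{prop:slope}
Let $t\ge0$, and let $h$ be a measurable function with $h\ge\psi_t$ and
$|h|\le CF$ almost everywhere. Then $c\int h\,d\mu\ge-t\Fut_\xi(\eta)$.
\end{prop}

\begin{proof}
Put $\rho_m=m^{-n}\sum_ie^{-a_i/m}|s_i|^2$. By \eqref{eq:flows} with
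$r=-1/(2m)$ and \eqref{eq:bergman},
\[
  \rho_m=m^{-n}\,(B_m\circ\gamma_{-1/(2m)})\,
  \exp\Big(-2m\int_{-1/(2m)}^0f\circ\gamma_q\,dq\Big)\longrightarrow c
\]
locally uniformly. By Lemma~\ref{lem:sections}(3) and \eqref{eq:tail}, the
integrals $\int F^2\rho_m\,d\mu$ are bounded. As $F$ is proper, it follows that
$\int h\rho_m\,d\mu\to c\int h\,d\mu$.

Fix $\Lambda$. If $\ell_i\le\Lambda$, then Lemma~\ref{lem:sections}(2) and
\eqref{eq:bergman} give
$\sup|s_i|^2\le\sup_{\{F\le\Lambda+1\}}B_m\le C_\Lambda m^n$. Hence
$mh\ge\log|s_i|^2+t\lambda_i-\log(C_\Lambda m^n)$ by \eqref{eq:ray}. Since
$x\log x\ge x-1$, we have $\int|s_i|^2\log|s_i|^2d\mu\ge0$, and so
\[
  \int h|s_i|^2d\mu\ge\frac{t\lambda_i}{m}-\frac{\log(C_\Lambda m^n)}{m}.
\]
If $\ell_i>\Lambda$, then Lemma~\ref{lem:sections}(3) and
$|\lambda_i|\le Am\ell_i$ give
$\int h|s_i|^2d\mu\ge t\lambda_i/m-C'\ell_i$. Multiply these inequalities by
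$m^{-n}e^{-a_i/m}$, sum, and use \eqref{eq:tail}:
\[
  \int h\rho_m\,d\mu\ge t\,m^{-n}\sum_i\frac{\lambda_i}{m}e^{-a_i/m}
  -C''\Big(\frac{\log(C_\Lambda m^n)}{m}+e^{-\Lambda/4}\Big),
\]
with $C''$ independent of $m$ and $\Lambda$. Let $m\to\infty$, apply
\eqref{eq:fut}, and let $\Lambda\to\infty$.
\end{proof}

\begin{cor}\label{cor:bounds}
For each $t\ge0$ we have $-AtF\le\psi_t\le(e^{At}-1)F$ almost everywhere.
\end{cor}

\begin{proof}
Proposition~\ref{prop:slope} with $t=0$ and $h=\max(\psi_0,-1)\le0$ shows that
$\psi_0=0$ almost everywhere, that is, $\nu_0=\mu$. From
$|\lambda(s)|\le Am\ell$ and \eqref{eq:flows} we get
\[
  e^{-A(n+1)t}\gamma_{At/2}^*\mu_s\le e^{-t\lambda(s)/m}\mu_s
  \le e^{A(n+1)t}\gamma_{-At/2}^*\mu_s .
\]
Take the infimum over $s$ and apply \eqref{eq:flowmu}. The result is
\[
  -2\int_{-At/2}^0F\circ\gamma_q\,dq\le\psi_t\le2\int_0^{At/2}F\circ\gamma_q\,dq,
\]
and the bounds on $F\circ\gamma_q$ in \eqref{eq:flowmu} finish the proof.
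\end{proof}

By convexity, $u=\lim_{t\searrow0}\psi_t/t$ exists almost everywhere. It is
$T$-invariant and $|u|\le AF$. Put $I(t)=\int\psi_t\,d\mu$. Since $F^2e^{F/2}$ is
$\mu$-integrable, dominated convergence gives, as $t\searrow0$,
\begin{gather}
  I(t)=t\int u\,d\mu+o(t),\qquad \|\nu_t-(1-tu)\mu\|_1=o(t),\label{eq:first}\\
  \nu_t(X)=1-I(t)+\tfrac12t^2\|u\|^2+o(t^2).\label{eq:second}
\end{gather}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{thm}[Semistability]\label{thm:semi}
Every special test configuration satisfies
\[
  \Fut_\xi(\eta)\ge-c\int u\,d\mu\ge0 .
\]
\end{thm}

\begin{proof}
For the first inequality, apply Proposition~\ref{prop:slope} to $h=\psi_t$,
divide by $t$, and let $t\searrow0$. The second follows from \eqref{eq:ding} and
\eqref{eq:first}.
\end{proof}

\begin{thm}[Polystability]\label{thm:poly}
If $\Fut_\xi(\eta)=0$, then the test configuration is a product.
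\end{thm}

\begin{proof}
By Theorem~\ref{thm:semi}, $\int u\,d\mu=0$. The convex function
$-\log\nu_t(X)$ therefore vanishes to first order at $t=0$, and it is
nonpositive by \eqref{eq:ding}. Together with \eqref{eq:second}, this gives
\begin{equation}\label{eq:equality}
  \nu_t(X)=1\quad\text{for all }t\ge0,\qquad
  I(t)=\tfrac12t^2\|u\|^2+o(t^2).
\end{equation}

\smallskip
\noindent\textit{Step 1: $u$ is smooth and $V=V_u$ is holomorphic.}
As a function of $(x,w)$, $\psi$ is an increasing limit of
$\omega$-plurisubharmonic functions, and it is locally essentially bounded for
$t>0$. So $\omega+i\partial\bp\psi\ge0$ in the sense of distributions. Let $Z$ be
a smooth compactly supported $(1,0)$-field on $X$. Evaluating on $\partial_w+Z$,
with dots denoting $t$-derivatives, we obtain
\[
  \ddot\psi+2\Re(Z\dot\psi)+|Z|^2+Z^j\overline{Z^k}\,\psi_{j\bar k}\ge0 .
\]
Integrate this against $\chi_k\mu$, move all $X$-derivatives off $\psi$, and let
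$k\to\infty$. The last term becomes the integral of $\psi_t$ against a fixed test
function, which is $O(t)$ by Corollary~\ref{cor:bounds}. Thus, with
$P(t)=\Re\int\psi_t\dv Z\,d\mu$ and a constant $C$ depending on $Z$,
\[
  I''-2P'+\|Z\|^2+6Ct\ge0\qquad\text{as distributions on }(0,1).
\]
So the continuous function
\[
  H(t)=I(t)-2\int_0^tP(r)\,dr+\tfrac12t^2\|Z\|^2+Ct^3
\]
is convex on $[0,1)$. Since $H(0)=H'(0)=0$, it is nonnegative. By
\eqref{eq:equality} and the definition of $u$,
\[
  0\le\lim_{t\searrow0}\frac{2H(t)}{t^2}
  =\|u\|^2-2\Re\int u\dv Z\,d\mu+\|Z\|^2 .
\]
Rescaling $Z$ gives $|\int u\dv Z\,d\mu|\le\|u\|\,\|Z\|$ for all $Z$. Hence the
distribution $\partial u$ lies in $L^2$, and
$\|\bp u\|=\|\partial u\|\le\|u\|$. Now apply Lemma~\ref{lem:poincare}(2), which
also gives $\dv V=-u$.

\smallskip
\noindent\textit{Step 2: The ray is tangent to the flow of $V$.}
The field $V$ is $T$-invariant. By Lemma~\ref{lem:sections}(1), $D=\cL_V$ is
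therefore a derivation of $R$ preserving each finite-dimensional space
$R_{m,a}$. The automorphisms $e^{zD}$ of $R$ show that $V$ has a flow $\sigma_z$
on $X=\Proj R$ for all $z\in\C$, with $\sigma_z^*s=e^{zD}s$. Since $\dv V=-u$ is
real, $\sigma_z$ preserves $\mu$ for imaginary $z$. In particular, $D$ is
self-adjoint on $R_{m,a}$ for $m>0$.

For real $r$ we have $\sigma_r^*\mu=\mu-2\int_0^r\sigma_q^*(u\mu)\,dq$. The
integrand is continuous in $q$ for $\|\cdot\|_1$, so
$\|\sigma_{t/2}^*\mu-(1-tu)\mu\|_1=o(t)$. For $t=2\Re w\ge0$, define
\begin{equation}\label{eq:hat}
  \hat\nu_w=\sigma_{-w}^*\nu_t=\inf_s\mu_{\exp(w(\lambda(s)-D))s},
\end{equation}
with $s$ as in \eqref{eq:ray}. These are probability measures by
\eqref{eq:equality}, and \eqref{eq:first} gives
\begin{equation}\label{eq:tangent}
  \|\hat\nu_w-\mu\|_1=\|\nu_t-\sigma_{t/2}^*\mu\|_1=o(t),
  \qquad\text{uniformly in }\Im w .
\end{equation}

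\smallskip
\noindent\textit{Step 3: The ray equals the flow of $V$.}
Extend $D$ to $R[\tau,\tau^{-1}]=\cR[\tau^{-1}]$ by $D\tau=0$. For some $N\ge1$,
the derivation $\tau^ND$ maps a finite set of generators of $\cR$ into $\cR$, and
so preserves $\cR$. It then acts by a polynomial matrix on each free
$\C[\tau]$-module $\cR_{m,a}$, in the basis $\tau^{-\lambda_i}s_i$. Hence for
$\eps\in\C^*$ and $s$ as in \eqref{eq:ray}, the section
\[
  \exp\big(\eps\tau^N(\lambda(s)-D)\big)\,\tau^{-\lambda(s)}s
\]
is admissible. Let $\cS$ be the union of $\cS_0$ and all these sections. Put
$w'=w+\eps e^{-Nw}$, and assume $\Re w\ge|\eps|$, so that $\Re w'\ge0$. At
$\tau=e^{-w}$ the section above equals $e^{wD}e^{w'(\lambda(s)-D)}s$. By
\eqref{eq:hat},
\[
  \nu^\cS_\tau=\sigma_w^*\min(\hat\nu_w,\hat\nu_{w'}),\qquad\text{so}\qquad
  \nu^\cS_\tau(X)=1-\tfrac12\|\hat\nu_w-\hat\nu_{w'}\|_1 .
\]
On the line $\Re w=|\eps|$ we have $\Re w'\le2|\eps|$, so \eqref{eq:tangent}
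gives $\|\hat\nu_w-\hat\nu_{w'}\|_1=o(|\eps|)$ uniformly there.
Proposition~\ref{prop:max} extends this bound to the whole half-plane
$\Re w\ge|\eps|$. Thus, for each fixed $w$ with $\Re w>0$,
\[
  \|\hat\nu_{w+\eps e^{-Nw}}-\hat\nu_w\|_1=o(|\eps|)
  \qquad\text{as }\eps\to0\text{ in }\C .
\]
In other words, $w\mapsto\hat\nu_w$ is differentiable with derivative zero. So it
is constant, and equal to $\mu$ by \eqref{eq:tangent}. That is,
$\nu_t=\sigma_{t/2}^*\mu$ as measures for all $t\ge0$.

\smallskip
\noindent\textit{Step 4: $D$ splits the filtration.}
Let $s$ be a weight section with $\sup|s|=1$. By \eqref{eq:hat} and Step~3,
$|e^{w(\lambda(s)-D)}s|\le1$ on $X$ for all real $w>0$. Hence
\begin{equation}\label{eq:onehalf}
  \text{$s$ is a sum of eigenvectors of $D$ with eigenvalues at least
  $\lambda(s)$.}
\end{equation}

For the converse we use the chart. The form $\sigma_{t/2}^*\mu$ is smooth and
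positive, so it is at least $c_0\,dV_z$ on
$\overline B\times\{|\tau|=\delta\}$ for some $c_0>0$. For every $\bs\in\cS_0$,
the function $G$ in \eqref{eq:chart} therefore satisfies $|G|^{2/m}\le1/c_0$ on
this set, and for all $|\tau|\le\delta$ by the maximum modulus principle. Thus
$\nu_t\ge c_0\,dV_z$ throughout the chart. Now suppose that $Ds=\kappa s$. From
$\mu_s\ge\mu$ we get
\[
  |\tau|^{2\kappa/m}\mu_s=\sigma_{t/2}^*\mu_s\ge\sigma_{t/2}^*\mu=\nu_t
  \ge c_0\,dV_z .
\]
So the coefficient of $s$ in the chart is $O(|\tau|^\kappa)$, which means that
$\lambda(s)\ge\kappa$. By \eqref{eq:onehalf}, $\kappa=\lambda(s)$ is an integer.

Write $R^\kappa=\ker(D-\kappa)$. We have shown that
\begin{equation}\label{eq:split}
  R=\bigoplus_{\kappa\in\mathbb Z}R^\kappa,\qquad
  \cF^kR=\bigoplus_{\kappa\ge k}R^\kappa
\end{equation}
in positive degrees. The same follows in degree $0$ on multiplying by a fixed
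eigensection, since $\lambda$ is additive on products. By \eqref{eq:rees},
sending $s\in R^\kappa$ to $\tau^{-\kappa}s$ defines a $T$-equivariant
isomorphism $R[\tau]\to\cR$ of graded $\C[\tau]$-algebras. Under it, $\eta$ has
weight $-\kappa$ on $R^\kappa$ and weight $1$ on $\tau$. Taking $\Proj$ gives
$\cX\cong X\times\C$ with $\eta=-V+\tau\partial_\tau$.
\end{proof}

\begin{rmk}\label{rmk:torus}
Suppose that the test configuration is equivariant for a larger torus
$T'\supset T$. The automorphisms of the algebra $R$ that preserve every
$\cF^kR_{m,a}$ form a linear algebraic group. It contains $T'$ and the
one-parameter subgroup defining the grading \eqref{eq:split}. Its maximal tori
are conjugate, so some conjugate of this subgroup commutes with $T'$. The
conjugate grading still satisfies \eqref{eq:split}, and the resulting
isomorphism $\cX\cong X\times\C$ is $T'$-equivariant.
\end{rmk}

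Theorems~\ref{thm:semi} and~\ref{thm:poly}, with Remark~\ref{rmk:torus}, prove
Theorem~\ref{thm:main}.

\end{document}
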